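\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\p}{\partial}
\newcommand{\Com}{\mathcal{C}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dist}{\operatorname{dist}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\numberwithin{equation}{section}

\title[Uniqueness from two times]{Uniqueness from two times for dispersive equations of any order in any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

This paper deals with unique continuation for the dispersive equations
\begin{equation}\label{eq}
\p_tu-iP(D)u=F\big((D^\gamma u)_{|\gamma|\le \ell}\big),\qquad (x,t)\in\rr^n\times[0,1],
\end{equation}
where $D=-i\nabla_x$. Throughout, $P$ is a real polynomial of degree $m\ge2$ whose principal part $P_m$ satisfies the usual dispersiveness condition
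\begin{equation}\label{disp}
\nabla P_m(\xi)\ne0,\qquad \xi\in\rr^n\setminus\{0\}.
\end{equation}
Also, $0\le\ell\le m/2$, and $F$ is of class $C^2$ in the real sense, with $F(0)=0$ and $dF(0)=0$. Examples are the generalized KdV equations ($P=\xi^3$), the Zakharov--Kuznetsov equations ($P=\xi_1|\xi|^2$), and the Schr\"odinger equations of all orders ($P=|\xi|^{2k}$). We ask how fast a solution, or the difference of two solutions, has to decay at $t=0$ and $t=1$ in order to vanish identically.

Bourgain \cite{Bo} used complex analysis to exclude solutions which stay compactly supported during a time interval. Kenig, Ponce and Vega \cite{KPV} treated differences of solutions of the Schr\"odinger equation under a support condition at two times. Escauriaza, Kenig, Ponce and Vega then replaced support by decay. They showed that two solutions coincide if at two times their difference decays, for every $a>0$, like $e^{-a|x|^2}$ in the Schr\"odinger case \cite{EKPV1} (see also \cite{EKPV3}), and like $e^{-ax_+^{3/2}}$ in the KdV case \cite{EKPV2}. The exponent $3/2$ is that of the Airy function, and it is optimal \cite{ILP}.

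These results, and scaling, point to the exponent $m/(m-1)$ for an equation of order $m$; see the survey \cite{LP}. So far this has been examined one model at a time. For $n=1$, equations of odd order were studied by Dawson \cite{Da} and Isaza \cite{Is}, and those of even order by Huang, Huang and Zheng \cite{HHZ}. In higher dimensions there are results for the Zakharov--Kuznetsov equation with $n=2,3$ \cite{BIM}, \cite{CFL}, \cite{BJM}, and for the separable symbol $\xi_1^4+\dots+\xi_n^4$ \cite{LY}. To our knowledge, the correct rate was not known even for $i\p_t+\Delta^2$ in the plane.

Our first result gives the exponent $m/(m-1)$ for a single solution of any equation \eqref{eq}. We fix $s=5m+2n$.

\begin{theorem}\label{T1}
Let $u\in C([0,1]:H^s(\rr^n))$ solve \eqref{eq}. If
\[
u(\cdot,0),\ u(\cdot,1)\in L^2(e^{a|x|^{m/(m-1)}}dx)\qquad\text{for every }a>0,
\]
then $u\equiv0$.
\end{theorem}

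For two solutions, and for linear equations with a potential, the complex zeros of $P$ enter. Given an integer $1\le k\le m$, we say that $P$ is of \emph{type $k$} if there are a nonempty open cone $\mathcal K\subset\rr^n$ and $C>0$ such that
\begin{equation}\label{type}
|\zeta|^{\frac mk-1}|P(\zeta)|^{1-\frac1k}\le C|\nabla P(\zeta)|
\end{equation}
for all $\zeta\in\cc^n$ with $\im\zeta\in\mathcal K$ and $|P(\zeta)|\ge C$. The corresponding weights are
\[
\omega_1(r)=r^{\frac m{m-1}},\qquad
\omega_2(r)=r^{\frac m{m-1}}\big(\log(2+r)\big)^{\frac1{m-1}},\qquad
\omega_k(r)=r^{\frac{2m}{2m-k}}\quad(k\ge3).
\]
We consider three cases:
\begin{itemize}
\item[(I)] $P$ is of type $1$, $\omega=\omega_1$, and $\ell\le m/2$;
\item[(II)] $P$ is of type $k\ge2$, $\omega=\omega_k$, and $\ell=0$;
\item[(III)] $P$ is arbitrary, $\omega(r)=r^2$, and $\ell=0$.
\end{itemize}

\begin{theorem}\label{T2}
Assume {\rm(I)}, {\rm(II)} or {\rm(III)}. Let $u_1,u_2\in C([0,1]:H^s(\rr^n))$ solve \eqref{eq}. If $\ell\ge1$, assume also that $\langle x\rangle u_j\in C([0,1]:H^s(\rr^n))$. If $w=u_1-u_2$ satisfies
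\begin{equation}\label{decay}
w(\cdot,0),\ w(\cdot,1)\in L^2(e^{a\omega(|x|)}dx)\qquad\text{for every }a>0,
\end{equation}
then $u_1\equiv u_2$.
\end{theorem}

This follows from a linear statement. We write $L=\p_t-iP(D)$.

\begin{theorem}\label{T3}
Assume {\rm(I)}, {\rm(II)} or {\rm(III)}. Let $w\in C([0,1]:H^{5m})\cap C^1([0,1]:L^2)$ satisfy
\begin{equation}\label{ineq}
|Lw|\le V(x)\Big(|w|+\langle x\rangle^{-1}\sum_{1\le|\gamma|\le\ell}|D^\gamma w|\Big),
\end{equation}
where $V$ is bounded and tends to zero at infinity. If \eqref{decay} holds, then $w\equiv0$.
\end{theorem}

The larger weights in (II) are necessary in Theorem \ref{T3}. The rate predicted by scaling is wrong, even for potentials in the Schwartz class.

\begin{theorem}\label{T4}
Let $n\ge2$ and $k\ge2$. Suppose that $P=|\xi|^{2k}$, or that $n=2$ and $P$ is homogeneous with a non-real linear factor of multiplicity $k$. Let $\omega=\omega_2$ if $k=2$, and let $\omega(r)=r^\rho$ with any $1<\rho<2m/(2m-k)$ if $k\ge3$. Then there are $a>0$ and $w,V_1,V_2\in C^\infty([0,1]:\mathcal S(\rr^n))$ such that $w\not\equiv0$,
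\[
Lw=V_1w+V_2\overline w,\qquad\text{and}\qquad |w(x,t)|\le Ce^{-a\omega(|x|)}\quad\text{in }\rr^n\times[0,1].
\]
\end{theorem}

\vskip.1in
\underbar{Remarks}
\vskip.1in

a) By Lemma \ref{symbol} below, $P$ is of type $1$ in each of the following situations: $m\le3$; $n=1$; $\nabla P_m\ne0$ on $\cc^n\setminus\{0\}$, which is the generic case.

If $P=q(|\xi|^2)$ with $\deg q=k$, then $\nabla P=2q'(\zeta\cdot\zeta)\zeta$, so $P$ is of type $k=m/2$.

If $n=2$, $P$ is homogeneous, and $k$ is the largest multiplicity of its linear factors, then $P$ is of type $k$. Indeed, \eqref{type} is homogeneous, and on the unit sphere of $\cc^2$ one has $|\nabla P|\ge c|P|^{1-1/j}$ near a zero of multiplicity $j$.

b) The weight $\omega_1$ is optimal for every $P$, already when $F=0$. There is an entire function $g\not\equiv0$ with $|g(x+iy)|\le Ce^{-c|x|^m+C|y|^m}$, see \cite[Chapter IV]{GS}. Since $P$ is real,
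\[
|\im P(\xi+i\eta)|\le\epsilon|\xi|^m+C_\epsilon(1+|\eta|^m).
\]
Shifting the contour, one sees that the free solution with $\widehat u(\xi,t)=e^{itP(\xi)}\prod_jg(\xi_j)$ is $O(e^{-a|x|^{m/(m-1)}})$ on $[0,1]$ for some $a>0$.

c) Theorems \ref{T3} and \ref{T4} show that, in every dimension $n\ge2$, the critical decay for $i\p_t+\Delta^2+V$ with complex $V(x,t)$ is
\[
\exp\big(-a|x|^{4/3}(\log|x|)^{1/3}\big).
\]
For $i\p_t+(-\Delta)^k+V$ with $k\ge3$ and $n\ge2$, the critical exponent is $4/3$ and not $2k/(2k-1)$. This is the exponent found by Meshkov \cite{Me} for $-\Delta+V$. Together with a) and b), the two theorems also determine the critical exponent for every homogeneous symbol in the plane. It equals $2m/(2m-\max\{k,2\})$, where $k$ is the largest multiplicity of a linear factor.

d) Theorem \ref{T4} concerns the linear problem. We do not know whether the loss it describes occurs for two solutions of an autonomous equation \eqref{eq}. Also, we assume decay in all directions and make no effort to lower $s$. In these two respects the known results for particular equations, such as \cite{EKPV2}, are more precise.

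e) The proof of Theorem \ref{T3} follows the scheme of \cite{EKPV1}, \cite{EKPV2}: an upper estimate at intermediate times is compared with a lower bound on annuli, in the spirit of \cite{BK}. The commutators are computed by means of Treves' identity \cite{Tr}, which was used in this context in \cite{HHZ} and \cite{LY}. The new point for $k\ge2$ is that the Carleman estimate degenerates only while the time derivative of the weight is small. We choose that derivative as the solution of an ordinary differential equation which leaves this range as fast as possible. The time it needs produces the weights $\omega_k$.

For Theorem \ref{T1} we use, as in \cite{Bo}, the Fourier transform at complex frequencies. Here it serves to improve the decay step by step.

Theorem \ref{T4} is obtained by adding up approximate solutions concentrated near points, of the kind introduced by H\"ormander \cite{Ho}. As in the classical examples of non-uniqueness (see \cite{Zu}), the error must then be made to vanish at the zeros of the sum. We control these zeros by a generic choice of the coefficients, an idea close to Donaldson's quantitative transversality \cite{Do}.

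\vskip.1in
Section 2 contains the upper estimates and Section 3 the lower bounds. Theorems \ref{T3}, \ref{T2} and \ref{T1} are proved in Section 4, and Theorem \ref{T4} in Section 5.

\section{Upper Estimates}

We write $r=|x|$ and $q^{(\alpha)}=\p^\alpha q$. The norm and scalar product of $L^2(\rr^n)$ are $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$, and $L^2_{xt}=L^2(\rr^n\times[0,1])$. On unit cubes $Q$ we shall use the inequality
\begin{equation}\label{interp}
\|w\|_{H^j(Q)}\le C\|w\|_{L^2(Q)}^{1-j/N}\|w\|_{H^N(Q)}^{j/N},\qquad 0\le j\le N.
\end{equation}
We begin with the properties of the symbol.

\begin{lemma}\label{symbol}
Let $e\in\rr^n$ be a unit vector.
\begin{itemize}
\item[(i)] If $P_m(e)\ne0$, the zeros of $P_m$ on $\rr^n+ie$ have order at most $m/2$.
\item[(ii)] If $P$ is of type $k$ and $e\in\mathcal K$, they have order at most $k$.
\item[(iii)] If they have order at most $k$, where $k\ge1$, there are $c,\varkappa>0$ such that
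\begin{equation}\label{sym}
\sum_{1\le|\alpha|\le k}|\zeta|^{|\alpha|}|P^{(\alpha)}(\zeta)|\ge c|\zeta|^m
\end{equation}
whenever $|\zeta|\ge1/c$ and $\dist(\im\zeta,\rr e)\le2\varkappa|\zeta|$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) If $\xi+ie$ is a zero of order $j$, the real polynomial $z\mapsto P_m(\xi+ze)$, of degree $m$, vanishes to order at least $j$ at both $i$ and $-i$.

(ii) Dilating $\zeta$, we obtain \eqref{type} for $P_m$ at the points where $\im\zeta\in\mathcal K$ and $P_m(\zeta)\neq0$. At distance $y$ from a zero of order $j$, along a generic ray, $|P_m|\sim y^j$ and $|\nabla P_m|=O(y^{j-1})$. Hence $j(1-1/k)\ge j-1$, that is, $j\le k$.

(iii) On the compact set $\{|\zeta|=1,\ \im\zeta\in\rr e\}$ the derivatives of $P_m$ of orders $1,\dots,k$ have no common zero. At real points this is \eqref{disp}. At the other points it follows from the hypothesis, homogeneity and Euler's identity. The same is then true in a neighborhood of this set, and lower order terms are negligible for large $|\zeta|$.
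\end{proof}

For a smooth real function $\phi(x)$ put
\[
Z=e^\phi De^{-\phi}=D+i\nabla\phi,\qquad Z^*=D-i\nabla\phi,\qquad P(Z)=H+iS,
\]
with $H$ and $S$ symmetric, and
\[
\Com(f)=\tfrac12\big(\|P(Z)f\|^2-\|P(Z^*)f\|^2\big)=2\re\langle-iHf,Sf\rangle.
\]
If $g\in C^{1,1}([0,1])$ is real and $f=e^{\phi+g}u$, then $e^{\phi+g}Lu=(\p_t-iH)f+(S-g')f$. Expanding the square gives
\begin{equation}\label{basic}
\begin{aligned}
\|e^{\phi+g}Lu\|^2_{L^2_{xt}}
={}&\int_0^1\Big(\|(\p_t-iH)f\|^2+\|(S-g')f\|^2+\Com(f)+g''\|f\|^2\Big)dt\\
&+\Big[\langle(S-g')f,f\rangle\Big]_{t=0}^{t=1}.
\end{aligned}
\end{equation}
By density, this holds whenever $f\in L^2_tH^m_x$, $\p_tf\in L^2_{xt}$, and the derivatives of $\phi$ are bounded near the support of $f$.

The next lemma is a form of Treves' identity for general weights.

\begin{lemma}\label{treves}
Define $c_{\alpha\gamma}(x)$ by the Taylor expansion at $y=z=0$
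\[
e^{\Theta}\sim\sum_{\alpha,\gamma}c_{\alpha\gamma}(x)(iz)^\alpha(iy)^\gamma,\qquad
\Theta=2\big[\phi(x+y-z)+\phi(x)-\phi(x+y)-\phi(x-z)\big].
\]
Then for every real polynomial $q$ and $f\in C_0^\infty$,
\begin{equation}\label{tr}
\|q(Z)f\|^2=\sum_{\alpha,\gamma}\big\langle c_{\alpha\gamma}\,q^{(\gamma)}(Z^*)f,\ q^{(\alpha)}(Z^*)f\big\rangle.
\end{equation}
\end{lemma}

\begin{proof}
Let $E_zf(x)=e^{\phi(x)-\phi(x+z)}f(x+z)$ and $E'_yf(x)=e^{\phi(x+y)-\phi(x)}f(x+y)$. Substitution shows that $E'_yE_z=E_z\,e^\Theta E'_y$. Moreover, $q(D_z)E_z=q(Z)$ at $z=0$, and $q(D_y)E'_y=q(Z^*)$ at $y=0$. Applying $q(D_y)q(D_z)$ at $y=z=0$ and using Leibniz' rule, we get
\[
q(Z^*)q(Z)=\sum_{\alpha,\gamma}q^{(\alpha)}(Z)\,c_{\alpha\gamma}\,q^{(\gamma)}(Z^*),
\]
which is \eqref{tr}.
\end{proof}

Since $\Theta$ vanishes for $y=0$ and for $z=0$, we have $c_{00}=1$ and $c_{\alpha0}=c_{0\alpha}=0$ for $\alpha\ne0$. If $|\alpha|=|\gamma|=1$, then $c_{\alpha\gamma}=2\p^{\alpha+\gamma}\phi$. Every other $c_{\alpha\gamma}$ is a linear combination of $\p^{\alpha+\gamma}\phi$ and of products of two or more derivatives of $\phi$ of order at least two.

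\begin{lemma}\label{three}
There are $c_0>0$ and $R_0\ge2$ such that
\begin{equation}\label{pos}
\|Sf\|^2+\Com(f)\ge c_0\sum_{1\le|\gamma|\le\ell}\|r^{-1}Z^\gamma f\|^2-\tfrac14\|f\|^2,\qquad f\in C_0^\infty(\{r>R_0\}),
\end{equation}
in each of the following cases.
\begin{itemize}
\item[(a)] $\phi=4\log r+\beta r/(1+\epsilon r)$, with $\beta\ge1$ and $0<\epsilon\le1$. Here $c_0,R_0$ depend on $\beta$ but not on $\epsilon$.
\item[(b)] $P$ is of type $1$, $e\in\mathcal K$, and $\phi=\beta e'\cdot x+r-\log r$, where $|e'|=1$, $\dist(e',\rr e)\le\varkappa$ and $\beta$ is large. Here $c_0,R_0$ do not depend on $\beta$.
\item[(c)] $\ell=0$ and $\phi$ is linear. Here $c_0=1$ and $R_0=2$.
\end{itemize}
\end{lemma}

\begin{proof}
In case (c), $\Com(f)=0$. In case (a) let $\phi'$ be the radial derivative and put $\sigma=(\phi'/r)^{1/2}$. In case (b) put $\sigma=1/r$. Constants may depend on $\beta$ in case (a) only. For $r\ge2$ we have in both cases $\sigma\ge1/r$ and
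\[
|\p^\nu\sigma|\le C_\nu\sigma,\qquad|\nabla^2\phi|\le C\sigma\le C',\qquad|\p^\nu\phi|\le C_\nu\sigma^2\quad\text{if }|\nu|\ge3.
\]
Let $N_j=\|(\beta^2+|D|^2)^{j/2}(\sigma f)\|$. For a fixed polynomial $q$ of degree at most $j$, the norms of $\sigma q(Z)f$ and $\sigma q(Z^*)f$ are at most $CN_j$. In particular, since $\ell\le m-1$, the sum in \eqref{pos} is at most $CN_{m-1}^2$. With $X=(\nabla P)(Z^*)f$, Lemma \ref{treves} gives
\begin{equation}\label{main}
\Com(f)\ge\int\sum_{i,j}\p_i\p_j\phi\,X_i\overline{X_j}\,dx-CN_{m-1}N_{m-2}.
\end{equation}

In case (b), $\nabla^2\phi\ge\sigma^2I$, and $\sigma X$ differs from $(\nabla P)(D-i\beta e')(\sigma f)$ by a function of norm at most $CN_{m-2}$. We use \eqref{sym} with $k=1$ and the bound $N_{m-2}\le N_{m-1}/\beta$. It follows that $\Com(f)\ge cN_{m-1}^2$ for large $\beta$.

In case (a), $\phi''\ge-2\phi'/r$. Hence, with $\hat x=x/r$, the integral in \eqref{main} is at least
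\[
\|\sigma X\|^2-3\|\sigma\,\hat x\cdot X\|^2.
\]
All derivatives of $\phi$ are $O(\phi')$, and each term of $S=(P(Z)-P(Z^*))/2i$ contains one of them. Therefore
\[
|Sf-\phi'\,\hat x\cdot X|\le C\phi'\sum_{|\gamma|\le m-2}|D^\gamma f|.
\]
As $\sigma/\phi'=(r\phi')^{-1/2}\le1/2$, we get $3\|\sigma\,\hat x\cdot X\|^2\le\|Sf\|^2+CN_{m-2}^2$. On the other hand, $\|\sigma X\|\ge cN_{m-1}-CN_{m-2}$ by \eqref{disp}. Interpolating $N_{m-2}$ between $N_{m-1}$ and $N_0$, we arrive at
\[
\|Sf\|^2+\Com(f)\ge cN_{m-1}^2-C\|\sigma f\|^2.
\]
Since $\sigma^2\le(\beta+2)/r$, this gives \eqref{pos} for large $R_0$.
\end{proof}

Suppose now that $\phi$ satisfies \eqref{pos}, and that $w\in C([0,1]:H^m)\cap C^1([0,1]:L^2)$ satisfies \eqref{ineq} and
\begin{equation}\label{apriori}
e^\phi D^\gamma w\in L^2(\{r>2\}\times[0,1]),\qquad|\gamma|\le m.
\end{equation}
Let $\chi(x)$ be a smooth function vanishing for $r\le R_1$ and equal to $1$ for $r\ge R_1+1$, where $R_1>R_0$. Put $f=e^\phi\chi w$. Since $H$ is symmetric,
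\[
\|f\|^2_{L^2_{xt}}\le2\|f(0)\|^2+2\|(\p_t-iH)f\|^2_{L^2_{xt}}.
\]
Also, $|\langle Sf,f\rangle|\le\|P(Z)f\|\,\|f\|$. Thus \eqref{basic} with $g=0$ and \eqref{pos} yield
\[
\begin{aligned}
\tfrac14\|f\|_{L^2_{xt}}^2+c_0\sum_{1\le|\gamma|\le\ell}&\|r^{-1}Z^\gamma f\|^2_{L^2_{xt}}\\
&\le\|e^\phi L(\chi w)\|^2_{L^2_{xt}}+C\sum_{t=0,1}\sum_{|\gamma|\le m}\|Z^\gamma f(t)\|^2.
\end{aligned}
\]
If $R_1$ is large, depending only on $c_0$, $R_0$ and $V$, the contribution of the right side of \eqref{ineq} is absorbed. The terms containing derivatives of $\chi$ are supported in $R_1\le r\le R_1+1$. We conclude that
\begin{equation}\label{two}
\|e^\phi\chi w\|_{L^2_{xt}}\le C_w\sup_{R_1\le r\le R_1+1}e^\phi+C\sum_{t=0,1}\sum_{|\gamma|\le m}\|e^\phi D^\gamma w(t)\|_{L^2(r>R_1)}.
\end{equation}

\begin{lemma}\label{expo}
Let $w\in C([0,1]:H^{5m})\cap C^1([0,1]:L^2)$ satisfy \eqref{ineq}, with any $\ell\le m/2$. If $e^{\beta r}w(0)$ and $e^{\beta r}w(1)$ are in $L^2$ for all $\beta$, then $e^{\beta r}D^\gamma w\in L^2_{xt}$ for all $\beta$ and $|\gamma|\le m$.
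\end{lemma}

\begin{proof}
We first obtain polynomial decay. Let $\varpi=(\langle x\rangle^{-1}+\epsilon)^{-1}$ with $0<\epsilon\le1$. Then $1/2\le\varpi\le\langle x\rangle$, and the derivatives of $\varpi$ are bounded uniformly in $\epsilon$. By \eqref{interp} with $N=5m$ and Young's inequality,
\begin{equation}\label{mom}
\sum_{|\gamma|\le m}\|\varpi^4D^\gamma w\|\le C\big(\|\varpi^5w\|+\|w\|_{H^{5m}}\big).
\end{equation}
Consequently,
\begin{equation}\label{gron}
\frac d{dt}\|\varpi^5w\|\le\|[P(D),\varpi^5]w\|+\|\varpi^5Lw\|\le C\big(\|\varpi^5w\|+\|w\|_{H^{5m}}\big).
\end{equation}
We apply Gronwall's lemma and let $\epsilon\to0$. By \eqref{mom}, $\langle x\rangle^4D^\gamma w\in L^\infty_tL^2_x$ for $|\gamma|\le m$.

Hence \eqref{apriori} holds for the weights in Lemma \ref{three}(a). By the hypothesis and \eqref{interp}, the right side of \eqref{two} is bounded uniformly in $\epsilon$. So $e^{\beta r}w\in L^2_{xt}$ for all $\beta$, and \eqref{interp} gives the same for the derivatives.
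\end{proof}

\begin{theorem}\label{upper}
Under the hypotheses of Theorem \ref{T3}, for every $a>0$ and $R\ge1$,
\[
\sum_{|\gamma|\le m}\|D^\gamma w\|_{L^2(\{r>R\}\times[0,1])}\le C_ae^{-a\omega(R)}.
\]
\end{theorem}

\begin{proof}
We use Lemma \ref{three}(b) in case (I), and Lemma \ref{three}(c) with $\phi=\beta e'\cdot x$ in the other cases. The admissible vectors $e'$ include a basis of $\rr^n$ and its negative. So there is $c_1>0$ such that each $x$ satisfies $e'\cdot x\ge c_1r$ for one of these $2n$ vectors.

By Lemma \ref{expo}, \eqref{two} applies, with $R_1$ independent of $\beta$. By \eqref{interp}, the derivatives of $w(0)$ and $w(1)$ up to order $m$ also satisfy \eqref{decay}. Since $\beta e'\cdot x\le\phi\le2\beta r$, we find that for large $\beta$
\[
\|e^{c_1\beta r}w\|_{L^2_{xt}}\le C_ae^{C\beta}\sup_{r\ge0}e^{2\beta r-a\omega(r)}.
\]
Take $R'=c_1R/8$ and $2\beta=a\omega(R')/R'$. Because $\omega(r)/r$ is increasing, the supremum is at most $e^{2\beta R'}$. Thus for large $R$
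\[
\|w\|_{L^2(\{r>R\}\times[0,1])}\le C_ae^{-c_1\beta R/2}=C_ae^{-2a\omega(R')}.
\]
Now $\omega(R')\ge c\,\omega(R)$ and $a$ is arbitrary. Another use of \eqref{interp} finishes the proof.
\end{proof}

\section{Lower Bounds}

In this section the coefficients of the lower order terms are only assumed to be bounded. We work under (I), (II), or the following wider version of (III):
\begin{itemize}
\item[(III$'$)] $P$ is arbitrary, $\omega(r)=r^2$, and $\ell\le m/2$.
\end{itemize}
In cases (I) and (II), $k$ is the type and $e\in\mathcal K$ is a unit vector. In case (III$'$) we put $k=[m/2]$ and choose a unit vector $e$ with $P_m(e)\ne0$. Then \eqref{sym} holds in all cases.

We decrease $\varkappa\le1/2$ so that $|\nabla P(\zeta)|\ge c|\zeta|^{m-1}$ for large $\zeta$ with $|\im\zeta|\le\varkappa|\zeta|$. In cases (I) and (II) we also require that $\{|\eta-e|\le\varkappa\}\subset\mathcal K$. For large $a$ and $R$ set
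\begin{equation}\label{param}
\beta=\frac{a\,\omega(R)}R,\qquad h=\frac{\varkappa\beta}{2R},\qquad\phi(x)=\beta e\cdot x+\frac h2|x|^2,\qquad A=h\beta^{\frac{2m}k-2}.
\end{equation}
In case (II) we have
\begin{equation}\label{A}
A=\tfrac\varkappa2\,a^{m-1}\log(2+R)\quad\text{if }k=2,\qquad A=\tfrac\varkappa2\,a^{\frac{2m}k-1}\quad\text{if }k\ge3.
\end{equation}

\begin{lemma}\label{fixed}
There is $c_2>0$ such that the following holds for all large $a$ and $R$ and all $f\in C_0^\infty(\{r<R\})$. In cases {\rm(I)} and {\rm(III$'$)},
\begin{equation}\label{f1}
\Com(f)\ge c_2a\Big(\beta R\|f\|^2+\sum_{|\gamma|\le\ell}\|Z^\gamma f\|^2\Big).
\end{equation}
In case {\rm(II)}, for every $\lambda\in\rr$,
\begin{equation}\label{f2}
\|(S-\lambda)f\|^2+\Com(f)\ge c_2\big(A^k+A|\lambda|^{2-\frac2k}\big)\|f\|^2.
\end{equation}
\end{lemma}

\begin{proof}
Assume $\|f\|=1$. Let $U(\zeta)=(2\pi)^{-n/2}\int e^{-ix\cdot\zeta}e^{-\phi}f\,dx$, where $\zeta=\xi+i\eta$, and
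\[
d\mu=(\pi h)^{-n/2}e^{-|\eta-\beta e|^2/h}|U(\zeta)|^2d\xi\,d\eta.
\]
Plancherel's theorem in $\xi$ and a Gaussian integration in $\eta$ show that, for all polynomials $q_1,q_2$,
\begin{equation}\label{fock}
\langle q_1(Z)f,q_2(Z)f\rangle=\int q_1\overline{q_2}\,d\mu.
\end{equation}
They also show that $\mu$ is a probability measure under which $\eta$ has the density
\begin{equation}\label{dens}
(\pi h)^{-n/2}\int e^{-|\eta-\beta e-hx|^2/h}|f(x)|^2dx.
\end{equation}

For our weight, $c_{\alpha\gamma}=0$ if $\alpha\ne\gamma$, and $c_{\alpha\alpha}=(2h)^{|\alpha|}/\alpha!$. Applying \eqref{tr} to $P$ and to its derivatives, and using \eqref{fock}, we obtain
\begin{equation}\label{Gam}
\Com(f)\ge c\int\Gamma\,d\mu,\qquad\Gamma(\zeta)=\sum_{\alpha\ne0}h^{|\alpha|}|P^{(\alpha)}(\zeta)|^2.
\end{equation}
Let
\[
G=\{|\eta-\beta e|\le\varkappa\beta\}\cup\{|\zeta|\ge\beta,\ |\eta|\le\varkappa|\zeta|\}.
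\]
Outside $G$ we have $|\zeta|\le\beta+|\eta|/\varkappa$, and $|\eta-\beta e-hx|\ge\varkappa\beta/2$ for $r<R$. So, by \eqref{dens},
\begin{equation}\label{tail}
\int_{\cc^n\setminus G}(1+|\zeta|)^{2m}d\mu\le C\beta^{2m}e^{-c\beta R}\le\tfrac12.
\end{equation}
On $G$ we have $|\zeta|\ge\beta/2$ and $h\le|\zeta|^2$, and \eqref{sym} gives
\begin{equation}\label{onG}
\Gamma(\zeta)\ge c\,h^k|\zeta|^{2(m-k)}.
\end{equation}

In cases (I) and (III$'$) we have $2k\le m$, $h^k\beta^{m-2k}\ge ca$ and $\beta^{m-1}\ge R$. Thus $\Gamma\ge ca|\zeta|^m\ge c'a\beta R$ on $G$. Since $2\ell\le m$, \eqref{f1} follows from \eqref{fock}, \eqref{Gam} and \eqref{tail}.

In case (II), \eqref{Gam}--\eqref{onG} give $\Com(f)\ge cA^k\ge cA$. Put $p=2-2/k$, so that $1\le p<2$. Inequality \eqref{type} holds at all points of $G$ where $|P|\ge C$. Hence $A|P|^p\le C(\Gamma+A)$ on $G$. By \eqref{fock}, Jensen's inequality and \eqref{tail},
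\[
A|\langle Sf,f\rangle|^p\le A\int|P|^pd\mu\le C\,\Com(f).
\]
Finally, $|\lambda|\le|\langle Sf,f\rangle|+\|(S-\lambda)f\|$, and $Ay^p\le A^k+y^2$ for $y\ge0$. This proves \eqref{f2}.
\end{proof}

\begin{lemma}\label{carl}
Let $K>0$ and $0<\tau<1/4$. There is $a>0$ with the following property. For every large $R$ there is $g\in C^{1,1}([0,1])$ with
\[
g\le0,\qquad g=0\ \text{ on }[2\tau,1-2\tau],\qquad g\le-3\beta R\ \text{ outside }[\tau,1-\tau],
\]
such that
\begin{equation}\label{carleman}
K\sum_{|\gamma|\le\ell}\|e^{\phi+g}D^\gamma u\|_{L^2_{xt}}\le\|e^{\phi+g}Lu\|_{L^2_{xt}},\qquad u\in C_0^\infty(\{r<R\}\times(0,1)).
\end{equation}
\end{lemma}

\begin{proof}
Let $d(t)$ be the distance from $t$ to $[2\tau,1-2\tau]$. In cases (I) and (III$'$) take $g=-3\beta R\,d^2/\tau^2$. Then $|g''|\le6\beta R/\tau^2$, and for large $a$ the result follows from \eqref{basic} and \eqref{f1}.

In case (II) take $g(t)=-\int_0^{d(t)}y$, where $y$ solves
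\[
y'=\frac{c_2}2\big(A^k+Ay^{2-\frac2k}\big),\qquad y(0)=0,
\]
until it reaches the value $6\beta R/\tau$, and is constant afterwards. The time needed to reach that value is
\[
\frac2{c_2}\int_0^{6\beta R/\tau}\frac{dy}{A^k+Ay^{2-2/k}}\le
\begin{cases}CA^{-1}\log(1+6\beta R/\tau),&k=2,\\ CA^{-k/2},&k\ge3.\end{cases}
\]
By \eqref{A} it is less than $\tau/2$ if first $a$ and then $R$ are taken large. So $g$ has the required properties. Moreover, $|g''|\le\frac{c_2}2(A^k+A|g'|^{2-2/k})$. Using \eqref{f2} with $\lambda=g'(t)$ in \eqref{basic}, we get
\[
\|e^{\phi+g}Lu\|_{L^2_{xt}}^2\ge\frac{c_2}2A^k\|e^{\phi+g}u\|^2_{L^2_{xt}},
\]
which gives \eqref{carleman} for large $a$.
\end{proof}

\begin{theorem}\label{lower}
Assume {\rm(I)}, {\rm(II)} or {\rm(III$'$)}. Let $w\in C([0,1]:H^m)\cap C^1([0,1]:L^2)$ satisfy $|Lw|\le C\sum_{|\gamma|\le\ell}|D^\gamma w|$, with $w\not\equiv0$. Then there is $a>0$ such that for all large $R$
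\[
\delta_w(R):=\sum_{|\gamma|\le m-1}\|D^\gamma w\|_{L^2(\{R-1<r<R\}\times[0,1])}\ge e^{-3a\omega(R)}.
\]
\end{theorem}

\begin{proof}
Choose $r_0$ and $\tau$ so that the $L^2$ norm $b$ of $w$ on $\{r<r_0\}\times[2\tau,1-2\tau]$ is positive. Let $\theta\in C_0^\infty(0,1)$ equal $1$ on $[\tau,1-\tau]$. Let $\chi_R\in C_0^\infty(\{r<R\})$ equal $1$ for $r\le R-1$, with derivatives bounded independently of $R$.

By density, \eqref{carleman} applies to $u=\theta\chi_Rw$, and
\[
|Lu|\le C\sum_{|\gamma|\le\ell}|D^\gamma u|+|\theta'\chi_Rw|+C\,\mathbf 1_{\{R-1<r<R\}}\sum_{|\gamma|\le m-1}|D^\gamma w|.
\]
We take $K$ so large that the first term is absorbed. We have $\phi\le2\beta R$ for $r<R$, and $\phi\ge-\beta r_0$ for $r<r_0$. Therefore
\[
b\,e^{-\beta r_0}\le Ce^{-\beta R}\|w\|_{L^2_{xt}}+Ce^{2\beta R}\delta_w(R).
\]
For large $R$ this implies $\delta_w(R)\ge e^{-3\beta R}$.
\end{proof}

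\section{Proof of Theorems \ref{T3}, \ref{T2} and \ref{T1}}

\noindent\emph{Proof of Theorem \ref{T3}.} By Theorem \ref{upper}, $\delta_w(R)=O(e^{-a\omega(R)})$ for every $a$. By Theorem \ref{lower}, this is possible only if $w\equiv0$. \qed

\vskip.1in
\noindent\emph{Proof of Theorem \ref{T2}.} By the equation, $w\in C^1([0,1]:L^2)$. By the assumptions on $F$,
\[
|Lw|\le C\Big(\sum_{j=1,2}\sum_{|\gamma|\le\ell}|D^\gamma u_j|\Big)\sum_{|\gamma|\le\ell}|D^\gamma w|.
\]
The set $\{u_j(t):0\le t\le1\}$ is compact in $H^s$. So the first factor is bounded and tends to zero as $r\to\infty$, uniformly in $t$. If $\ell\ge1$, this remains true after multiplication by $\langle x\rangle$. Hence \eqref{ineq} holds and Theorem \ref{T3} applies. \qed

\vskip.1in
For Theorem \ref{T1} we need a lemma which transfers part of the decay of $Lu$ to $u$.

\begin{lemma}\label{gain}
There is $c_3=c_3(P)>0$ with the following property. Let $\beta,\theta>0$, $0<\tau\le1/2$ and $J=[t-\tau,t+\tau]$. Suppose that $e^{br}u$ and $e^{br}Lu$ belong to $C(J:L^2)$ for all $b$, and that
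\[
\|e^{\eta\cdot x}u(t')\|\le Y,\qquad\|e^{\eta\cdot x}Lu(t')\|\le X,\qquad t'\in J,\quad|\eta|\le(1+\theta)\beta,
\]
where $0<\log(Y/X)\le c_3\tau(\theta\beta)^m$. Then
\[
\|e^{\eta\cdot x}u(t)\|\le4\sqrt{XY}\qquad\text{for }|\eta|\le\beta.
\]
\end{lemma}

\begin{proof}
The unitary Fourier transform $\widehat u(\zeta,t)$ is entire in $\zeta=\xi+i\eta$. Its norm in $L^2(d\xi)$ is $\|e^{\eta\cdot x}u(t)\|$, and
\begin{equation}\label{ode}
\p_t\widehat u=iP(\zeta)\widehat u+\widehat{Lu}.
\end{equation}
Put $\lambda=\tau^{-1}\log(Y/X)$. If $\im P(\zeta)\ge\lambda$ we integrate \eqref{ode} from $t-\tau$, and if $\im P(\zeta)\le-\lambda$ from $t+\tau$. In both cases
\[
|\widehat u(\zeta,t)|\le\frac XY\big(|\widehat u(\zeta,t-\tau)|+|\widehat u(\zeta,t+\tau)|\big)+\int_J|\widehat{Lu}(\zeta,t')|\,dt'.
\]
Define $W(\zeta)=X$ at these points and $W(\zeta)=Y$ at all others. Then
\begin{equation}\label{ten}
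\int|\widehat u(\xi+i\eta,t)|^2\,W(\xi+i\eta)^{-2}d\xi\le9+1,\qquad|\eta|\le(1+\theta)\beta.
\end{equation}

Fix a unit vector $e$ with $P_m(e)\ne0$, and let $\zeta_z=\zeta+\theta\beta ze$ for $z\in\cc$, $|z|=1$. On this circle $2iz^m\im P(\zeta_z)$ is a polynomial in $z$ of degree $2m$, with leading coefficient $P_m(e)(\theta\beta)^m$. So if $|\im P(\zeta_z)|<\lambda$, then $z$ lies within $(2c_3/|P_m(e)|)^{1/(2m)}$ of one of its roots. For small $c_3$ this happens on at most half of the circle. Hence the mean of $\log W(\zeta_z)$ is at most $\log\sqrt{XY}$.

By the subharmonicity of $\log|\widehat u|$ and Jensen's inequality,
\[
|\widehat u(\zeta,t)|^2\le XY\,\frac1{2\pi}\int_{|z|=1}|\widehat u(\zeta_z,t)|^2\,W(\zeta_z)^{-2}|dz|.
\]
It remains to integrate in $\xi$ and use \eqref{ten}.
\end{proof}

\noindent\emph{Proof of Theorem \ref{T1}.} Suppose that $u\not\equiv0$.

\emph{Step 1: exponential decay.} Since $s/4>\ell+n/2$, Sobolev's embedding and \eqref{interp} give, on every unit cube,
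\begin{equation}\label{cube}
\|u\|_{W^{\ell,\infty}(Q)}\le C\|u\|_{L^2(Q)}^{3/4},\qquad\|Lu\|_{L^2(Q)}\le C\|u\|_{L^2(Q)}^{3/2}.
\end{equation}
By the second bound, \eqref{gron} holds for $u$, so $\langle x\rangle^5u\in L_t^\infty L^2_x$. By the first, $D^\gamma u=O(\langle x\rangle^{-15/4})$ for $|\gamma|\le\ell$. Hence $u$ satisfies \eqref{ineq}. Lemma \ref{expo} and the equation show that $e^{\beta r}u$ and $e^{\beta r}\p_tu$ lie in $L^2_{xt}$ for all $\beta$. Together with \eqref{cube}, this implies that $e^{\beta r}u,\ e^{\beta r}Lu\in C([0,1]:L^2)$ for all $\beta$.

For an interval $I\subset[0,1]$ put
\[
M_I(\beta)=\log\sup\{\|e^{\eta\cdot x}u(t)\|:\ t\in I,\ |\eta|\le\beta\}.
\]
Summing \eqref{cube} over a lattice of cubes, we get
\[
\|e^{\eta\cdot x}Lu(t)\|\le Ce^{C|\eta|}\|e^{\frac23\eta\cdot x}u(t)\|^{3/2}.
\]
Since $(2/3)^{m-1}\le2/3$, there is $C_1$ such that, for $\beta\ge1$, $|\eta|\le\beta$, $t\in I$ and $\epsilon,K>0$,
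\begin{equation}\label{nl}
M_I(\tfrac23\beta)\le\epsilon(\tfrac23\beta)^m+\tfrac23K\beta\quad\Longrightarrow\quad
\log\|e^{\eta\cdot x}Lu(t)\|\le\tfrac23\epsilon\beta^m+(K+C_1)\beta.
\end{equation}

\emph{Step 2: the decay persists.} We claim that for every $\epsilon>0$ there is $K$ such that
\begin{equation}\label{start}
M_{[0,1]}(\beta)\le\epsilon\beta^m+K\beta,\qquad\beta\ge1.
\end{equation}
Integrating \eqref{ode} from $0$ or from $1$, according to the sign of $\im P(\zeta)$, gives
\[
\|e^{\eta\cdot x}u(t)\|\le\|e^{\eta\cdot x}u(0)\|+\|e^{\eta\cdot x}u(1)\|+\sup_{t'}\|e^{\eta\cdot x}Lu(t')\|.
\]
By hypothesis, the first two terms are at most $e^{o(|\eta|^m)}$. In view of \eqref{nl}, there is $\beta_\epsilon\ge3/2$, independent of $K>0$, such that \eqref{start} at $2\beta/3$ implies \eqref{start} at $\beta$ whenever $\beta\ge\beta_\epsilon$. Choosing $K>0$ with $K\ge M_{[0,1]}(\beta_\epsilon)$ proves the claim.

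\emph{Step 3: the decay improves.} Let $q=9/10$. Fix $\theta>0$ so small that
\[
\tfrac56(1+\theta)^m\le q,\qquad1+2\theta\le q^{-1/(2m)}.
\]
Fix $\tau_0>0$ so that $I=[10\tau_0,1-10\tau_0]$ has positive length and $u\not\equiv0$ on $I$. Next choose $\epsilon_0>0$ with $\epsilon_0(1+\theta)^m\le3c_3\tau_0\theta^m$, and let $K_0$ be the corresponding constant in \eqref{start}. Put $\epsilon_j=q^j\epsilon_0$, $\tau_j=q^j\tau_0$ and $I_0=[0,1]$. Let $I_{j+1}$ be obtained from $I_j$ by removing an interval of length $\tau_j$ at each end. All the $I_j$ contain $I$.

We prove by induction that
\begin{equation}\label{ind}
M_{I_j}(\beta)\le\epsilon_j\beta^m+K_j\beta\quad\text{for }\beta\ge1,\qquad K_{j+1}=(1+\theta)(K_j+C_1)+2.
\end{equation}
For $\beta\le3/2$ this is clear from the choice of $K_0$. Assume \eqref{ind} for $j$, and let $\beta\ge3/2$ and $b=(1+\theta)\beta$. By \eqref{nl}, Lemma \ref{gain} applies at each $t\in I_{j+1}$, with $\tau=\tau_j$ and
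\[
\log Y=\epsilon_jb^m+(K_j+C_1)b,\qquad\log X=\log Y-\tfrac13\epsilon_jb^m.
\]
It gives $M_{I_{j+1}}(\beta)\le\frac56\epsilon_jb^m+(K_j+C_1)b+\log4$, and \eqref{ind} follows for $j+1$.

Now $K_j\le C(1+2\theta)^j\le Cq^{-j/(2m)}$. Taking the first $j$ with $q^j\le\beta^{-m}$, we get $M_I(\beta)\le C\beta^{3/2}$. With $\beta$ a small multiple of $R^2$, this yields
\[
\|u(t)\|_{L^2(r>R)}\le Ce^{-cR^3},\qquad t\in I.
\]
By \eqref{interp}, a bound of the same form holds for the derivatives up to order $m$. This contradicts case (III$'$) of Theorem \ref{lower} on the interval $I$. (The affine change of time which maps $I$ to $[0,1]$ only multiplies $P$ by a constant.) \qed

\section{Proof of Theorem \ref{T4}}

After a real linear change of variables we may assume that $P=|\xi|^{2k}\widetilde P$, where $\widetilde P$ is homogeneous and does not vanish on $\{\zeta\ne0:\zeta\cdot\zeta=0\}$. If $k=2$ put $\rho=m/(m-1)$. In all cases $1<\rho\le4/3$, and as $r\to\infty$
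\[
r\omega'/\omega\to\rho,\qquad r^2\omega''/\omega\to\rho(\rho-1).
\]
Fix $0<\delta<1/4$ with $2\delta<m(\rho-1)$. If $k\ge3$, we also require
\begin{equation}\label{delta}
(\rho-1)\tfrac{2m-k}k+2\delta<1.
\end{equation}
Let $\phi$ be a smooth real function on $\rr^n\times[0,1]$ with
\[
\phi(x,t)=a\,\omega(|x|)-|x|^{\delta(1+t)}\qquad\text{for }|x|\ge1,
\]
where $a>0$ is a small constant fixed below. Let $L_\phi=e^\phi Le^{-\phi}$. In this section $\p^\nu$ denotes derivatives in $(x,t)$. We call a smooth function \emph{tempered} if each of its derivatives grows at most polynomially in $x$. We call it \emph{rapidly decreasing} if it belongs to $C^\infty([0,1]:\mathcal S)$.

\begin{lemma}\label{peak}
If $a$ is small enough, there is $C_0$ with the following property. For each integer $M\ge1$ there is $r_M$ such that, for every $p=(x_0,t_0)\in\rr^n\times[0,1]$ with $r=|x_0|\ge r_M$, there are smooth functions $f_{p,0},\dots,f_{p,n}$, supported in $\{r/2<|x|<2r\}$, which satisfy
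\begin{equation}\label{p1}
|\p^\nu f_{p,j}|\le r^{C_0(1+|\nu|)},\qquad|\p^\nu L_\phi f_{p,j}|\le r^{C_0(1+|\nu|)-M\delta/4},\qquad|\nu|\le M,
\end{equation}
and, at all points within distance $1/r$ of $p$,
\begin{equation}\label{p2}
\big|\det\big((f_{p,j},\nabla_xf_{p,j})\big)_{0\le j\le n}\big|\ge r^{-C_0}.
\end{equation}
\end{lemma}

\begin{proof}
All asymptotic statements refer to $r\to\infty$ and are uniform in $p$.

\emph{Scaling.} Put
\[
\beta=a\,\omega(r)/r,\qquad h=4\beta/r,\qquad\Lambda=r^{\delta(1+t_0)},\qquad\kappa=\delta\log r.
\]
Then $\p_t\phi(p)=-\kappa\Lambda$, and $\eta=\nabla_x\phi(p)$ has length $(\rho+o(1))\beta$. We use the variables
\[
X=\sqrt h\,(x-x_0),\qquad T=\kappa\sqrt\Lambda\,(t-t_0)
\]
in the region $\Omega=\{|X|^2+T^2\le\log^2r,\ 0\le t\le1\}$. There $|x-x_0|=o(r)$ and $|t-t_0|\log r=o(1)$. Hence
\[
|\nabla_X^2\phi|\le\tfrac12,\qquad\nabla_X\p_T\phi=O\big(\sqrt{\Lambda/(\beta r)}\,\big)=o(1),\qquad\p_T^2\phi=-1+o(1),
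\]
where the first bound is in the operator norm. By Taylor's formula, in $\Omega$
\begin{equation}\label{Psi}
\Psi:=\phi-\phi(p)-\eta\cdot(x-x_0)+\kappa\Lambda(t-t_0)\le\tfrac13|X|^2-\tfrac13T^2.
\end{equation}

\emph{The frequency.} Choose $\xi_0\perp\eta$ with $|\xi_0|=|\eta|$. This is where $n\ge2$ is used. Let $\zeta_0=\xi_0+i\eta$. For small $y=y_1+iy_2\in\cc$, let $\zeta=\zeta_0+y_1\xi_0+y_2\eta$. Then $\im\zeta=\eta$ and $\zeta\cdot\zeta=|\eta|^2(2y+|y|^2)$. Therefore
\[
P(\zeta)=|\eta|^m(2y)^k\big(\widetilde P(\zeta_0/|\eta|)+O(|y|)\big),
\]
and $|\widetilde P(\zeta_0/|\eta|)|$ is bounded above and below. Fix $\arg y$ so that $y^k\widetilde P(\zeta_0/|\eta|)$ lies on the negative imaginary axis. Since $\kappa\Lambda/\beta^m\to0$, the intermediate value theorem provides $y$ with
\[
\im P(\zeta)=-\kappa\Lambda,\qquad|y|^k\sim\kappa\Lambda/\beta^m.
\]
As $P$ vanishes to order $k$ at $\zeta_0$, and $|y|\le1$, we have for all $\alpha$
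\[
|P^{(\alpha)}(\zeta)|\le C\beta^{m-|\alpha|}|y|^{k-|\alpha|}\le C\kappa\Lambda\,(\beta|y|)^{-|\alpha|}.
\]
These constants depend only on $P$.

\emph{The amplitude.} Let $v=e^{i\zeta\cdot(x-x_0)+iP(\zeta)(t-t_0)}$, so that $e^{\phi-\phi(p)}|v|=e^\Psi$. For $W=W(X,T)$,
\[
L(vW)=\kappa\sqrt\Lambda\;v\,\Big(\p_T-i\sum_{\alpha\ne0}b_\alpha D_X^\alpha\Big)W,\qquad
b_\alpha=\frac{h^{|\alpha|/2}P^{(\alpha)}(\zeta)}{\alpha!\,\kappa\sqrt\Lambda}.
\]
We have $|b_\alpha|\le C\sqrt\Lambda\,\vartheta^{|\alpha|}$, where $\vartheta=\sqrt h/(\beta|y|)$, and
\begin{equation}\label{key}
\Lambda\vartheta^2\le C\,r^{-1}\beta^{\frac{2m}k-1}\Lambda^{1-\frac2k}\kappa^{-\frac2k}.
\end{equation}
If $k\ge3$, the right side of \eqref{key} tends to zero by \eqref{delta}. If $k=2$, it is at most $Ca^{m-1}/\delta$, because the logarithm in $\omega_2$ cancels against $\kappa$. So we can fix $a$ such that, for large $r$, the vector $b=(b_\alpha)_{|\alpha|=1}\in\cc^n$ satisfies $|b|\le1/10$, and
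\[
|b_\alpha|\le C\Lambda^{-1/2}\le Cr^{-\delta/2}\qquad\text{for }|\alpha|\ge2.
\]

Put $E=i\sum_{|\alpha|\ge2}b_\alpha D_X^\alpha$, $G_0=e^{-X\cdot X}$, $G_j=X_jG_0$ for $1\le j\le n$, and
\[
W_j=\sum_{l=0}^M\frac{T^l}{l!}(E^lG_j)(X+Tb).
\]
Then
\begin{equation}\label{err}
(\p_T-b\cdot\nabla_X-E)W_j=-\frac{T^M}{M!}(E^{M+1}G_j)(X+Tb).
\end{equation}
Here $E^lG_j$ is $G_0$ times a polynomial of degree at most $ml+1$, whose coefficients are at most $C_lr^{-l\delta/2}$. From \eqref{Psi} and $|b|\le1/10$ we obtain
\begin{equation}\label{gauss}
e^\Psi|G_0(X+Tb)|\le e^{-(|X|^2+T^2)/5}\qquad\text{in }\Omega.
\end{equation}

Take $\chi\in C_0^\infty(-1,1)$ equal to $1$ on $[0,1/2]$, and define
\[
f_{p,j}=\chi\Big(\frac{|X|^2+T^2}{\log^2r}\Big)\,e^{\phi-\phi(p)}\,v\,W_j.
\]
Each derivative in $(x,t)$ costs at most a fixed power of $r$. Powers of $\log r$ and constants depending on $M$ are absorbed by taking $r_M$ large. Where $\chi$ is differentiated, \eqref{gauss} supplies the factor $e^{-(\log r)^2/10}$. Thus \eqref{err} and \eqref{gauss} give \eqref{p1}.

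Within distance $1/r$ of $p$, the quantities $X$, $T$ and $\Psi$ are $o(1)$. There the matrix $(W_j,\nabla_XW_j)_j$ tends to the identity. Multiplying all the $W_j$ by one function multiplies the determinant by the $(n+1)$-th power of that function. So the left side of \eqref{p2} equals $(1+o(1))h^{n/2}$. Since $h\ge1/r$, \eqref{p2} follows.
\end{proof}

Next we add up these functions so that the zeros of the sum are nondegenerate. Define $\Sigma\subset\cc\times\cc^n$ by
\[
\Sigma=\{0\}\times\{P=0\}\quad\text{if }n=2,\qquad\Sigma=\{0\}\quad\text{if }n\ge3.
\]
In both cases $\Sigma$ is a finite union of linear subspaces of real codimension at least $n+2$.

\begin{lemma}\label{random}
There is a tempered function $f$ such that $L_\phi f$ is rapidly decreasing and
\[
\dist\big((f,\nabla_xf),\Sigma\big)\ge c\langle x\rangle^{-C}\qquad\text{in }\rr^n\times[0,1].
\]
\end{lemma}

\begin{proof}
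We may assume that $r_M$ increases to infinity. Choose a set of points $p=(x_0,t_0)$ with $|x_0|\ge r_1$ such that the balls of radius $1/|x_0|$ around them cover $\{|x|\ge r_1\}\times[0,1]$, and such that at most $R^C$ of them lie in $\{|x|\le R\}$. At each of them apply Lemma \ref{peak} with the largest $M$ for which $r_M\le|x_0|$. Add one more family of $n+1$ functions, namely $\chi_0,x_1\chi_0,\dots,x_n\chi_0$, where $\chi_0\in C_0^\infty(\rr^n)$ equals $1$ near $\{|x|\le r_1\}$. Let
\[
f=\sum_{p,j}z_{p,j}f_{p,j},
\]
where the sum includes the extra family, and the $z_{p,j}$ are independent and uniformly distributed in the unit disc. The sum is locally finite. By \eqref{p1}, $f$ is tempered and $L_\phi f$ is rapidly decreasing, with bounds independent of the $z_{p,j}$.

Let $R\ge2$ and $0<\epsilon<1$. On $\{|x|\le R\}\times[0,1]$ the map $J=(f,\nabla_xf)$ and its first derivatives are bounded by $R^C$. At any fixed point of this set, one of the families has a determinant of modulus at least $R^{-C}$. Conditioning on the coefficients of the other families, we see that the value of $J$ at that point has a density bounded by $R^C$. Hence the probability that this value lies within $2\epsilon$ of $\Sigma$ is at most $R^C\epsilon^{n+2}$.

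We apply this at the points of a net so fine that $J$ varies by at most $\epsilon$ between any point and the nearest point of the net. Such a net needs at most $R^C\epsilon^{-(n+1)}$ points. Thus the probability that $\dist(J,\Sigma)\le\epsilon$ somewhere in $\{|x|\le R\}\times[0,1]$ is at most $R^{C_2}\epsilon$, for some constant $C_2$. Take $R=2^l$ and $\epsilon=R^{-C_2-2}$ for $l=1,2,\dots$. The sum of these probabilities is less than $1$, so a suitable choice of the coefficients exists.
\end{proof}

It remains to correct $f$ without changing its zeros. For $z\in\cc$ put
\[
N(z)=z^{m-1}\quad\text{if }n=2,\qquad N(z)=\overline z\,|z|^{m-2}\quad\text{if }n\ge3.
\]
In the second case $m=2k$. So in both cases $zN(z)$ is a product of $m$ factors equal to $z$ or $\overline z$. For $q\in\cc^n$ let $B(q)$ be the constant
\[
B(q)=P(D_y)\big[(q\cdot y)N(q\cdot y)\big],\qquad y\in\rr^n.
\]
If $n=2$, then $|B(q)|=m!\,|P(q)|\ge c\dist(q,\{P=0\})^m$. If $n\ge3$, then $B(q)=(-\Delta_y)^k|q\cdot y|^{2k}$. This is a nonzero multiple of the mean of $|q\cdot y|^{2k}$ over the unit sphere, so $|B(q)|\ge c|q|^m$.

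Write $B=B(\nabla_xf)$. By Lemma \ref{random}, $(|f|^2+|B|^2)^{-1}$ is tempered. Therefore
\[
\psi=-i\,\frac{\overline B\,L_\phi f}{|f|^2+|B|^2}
\]
is rapidly decreasing. Define
\[
\widetilde f=f\,e^{\psi N(f)}=f+\psi fN(f)+\psi^2fN(f)^2\,\Phi(\psi N(f)),\qquad\Phi(z)=\frac{e^z-1-z}{z^2}.
\]
Let $\mathcal I$ be the set of functions $U_1f+U_2\overline f$ with $U_1,U_2$ rapidly decreasing.

The operator $L_\phi$ has tempered coefficients and differs from $-iP(D)$ by terms of order less than $m$. The last term of $\widetilde f$ contains $2m-1>m$ factors $f$ or $\overline f$, so $L_\phi$ maps it into $\mathcal I$. In $L_\phi(\psi fN(f))$, a term without an undifferentiated factor $f$ or $\overline f$ arises only when $P(D)$ puts one derivative on each of the $m$ factors. These terms add up to $-i\psi B$. Thus, modulo $\mathcal I$,
\[
L_\phi\widetilde f\equiv L_\phi f-i\psi B=\frac{|f|^2\,L_\phi f}{|f|^2+|B|^2}\equiv0.
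\]
Since $f=\widetilde fe^{-\psi N(f)}$, it follows that $L_\phi\widetilde f=V_1\widetilde f+V_2\overline{\widetilde f}$ with $V_1,V_2$ rapidly decreasing.

Finally, let $w=e^{-\phi}\widetilde f$. Then $Lw=V_1w+V_2\overline w$, and $w\not\equiv0$ because $(f,\nabla_xf)$ never vanishes. The function $\widetilde f$ is tempered, and $\phi\ge a\,\omega(|x|)-|x|^{1/2}$ for $|x|\ge1$. So $w$ and all its derivatives are $O(e^{-a\omega(|x|)/2})$. This proves Theorem \ref{T4}. \qed

\end{document}
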